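# Asymptotic e-processes via Radon–Nikodym densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massiani, Schulze and Mollenhauer characterize strongly asymptotic e-processes by their expectations at finite stopping times and by supermartingale domination up to a monitoring horizon. We give a short proof of this theorem for arbitrary nulls and for finite or infinite horizons. The largest expected value obtainable by stopping on a currently observable event is countably additive in that event, and its density is the required supermartingale. A threshold rule and Fatou's lemma handle infinite stopping times. The proof needs no essential supremum, backward induction, optimal stopping time, or martingale convergence theorem. We also recover the same authors' theorem on $L_1$ limits and their asymptotic Ville's inequality.

**2020 Mathematics Subject Classification:** 62L10, 60G40, 60G42

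## 1 Introduction

*Anytime-valid inference* provides error guarantees that hold however the statistician decides to stop sampling. Its basic object is the *e-process*, a nonnegative adapted process whose expectation at every stopping time is at most one under every null distribution. Ramdas et al. (2022, Lemma 6) show that this is equivalent to being dominated, under each null distribution, by a nonnegative supermartingale with initial expectation at most one.

**Asymptotic e-processes.** Building on Ignatiadis et al. (2024) and Chugg et al. (2026), Massiani et al. (2026) study arrays $(E_{m,n})$ that satisfy the expectation bound only as $m\to\infty$, with row $m$ monitored until a time $r_m\le\infty$. Their main structural theorem extends the equivalence above to such arrays. It is restated here as Theorem 3.2.

**Existing proofs.** The theorem has two substantial steps. The first is to construct a dominating supermartingale. Massiani et al., following Ramdas et al., use the envelope of Snell (1952), defined as an essential supremum of conditional expectations. They show that this family is closed under maxima, invoke a theorem that extracts an increasing sequence from it, and pass to the limit to obtain integrability and the supermartingale inequality.

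The classical alternative builds an envelope for each finite horizon by backward induction, computes its expectation through an optimal stopping time, and lets the horizon grow (Chow et al., 1971). Finite-horizon envelopes are also the tool in the recent domination theorem of Ramdas (2026, Theorem 8.10).

The second step is to control stopping times that may be infinite, where the process is evaluated as a limit superior. Fatou's lemma bounds only the limit inferior, and Massiani et al. close this gap with Doob's convergence theorem.

**This work: suprema of integrals.** For a nonnegative adapted process $X$ and an event $A$ observable at time $n$, consider the number

$$\mu_n(A)=\sup\{\mathbb E_P[X_\sigma\mathbf 1_A]\mid \sigma\ge n\text{ is a bounded stopping time}\}.$$

Stopping rules can be chosen separately on disjoint events, so $\mu_n$ is a measure. The properties of its density can then be read off the definition. It dominates $X_n$ because $\sigma=n$ is allowed. It is a supermartingale because fewer rules are allowed as $n$ grows. Its initial expectation is $\mu_0(\Omega)$, which is the quantity that the hypothesis controls.

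### 1.1 Summary of contributions

Our contribution is the proof of Theorem 3.2. Lemma 3.3 carries out the construction above, and Lemma 3.4 treats infinite stopping times directly. Beyond elementary integration, the only input is the Radon–Nikodym theorem, which already underlies the usual definition of the conditional expectations in the statement. Theorems 3.6 and 4.1 recover the limit theorem and the Ville's inequality of Massiani et al. None of their results is assumed.

Several ingredients are classical. The density in Lemma 3.3 is Snell's envelope for bounded stopping times, and the earlier proofs also paste stopping times together. Suprema of directed families of measures are standard, as is the description of supermartingales by decreasing set functions (for the latter, see Neveu, 1975). Lemma 3.4 is a known inequality of the type studied by Sudderth (1971). The idea of approximating a limit superior at a finite time and waiting for the process to return to it appears in Austin et al. (1974). We use a one-sided threshold, which lets Fatou's lemma replace the approximation estimates.

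### 1.2 Structure of this paper

Section 2 fixes notation. Section 3 states the characterization, its two lemmas, and the limit theorem. Section 4 treats Ville's inequality. Complete proofs are in Section S1, after the references.

## 2 Preliminaries

**Notation.** Let $\mathbb N=\{0,1,\dots\}$, and let $\mathcal P$ be a nonempty set of probability measures on $(\Omega,\mathcal A)$. The indices $m,n$ always lie in $\mathbb N$. Nonnegative variables may take the value $\infty$, and $\mathbb E_P[Z;A]$ means $\int_A Z\,\mathrm dP$. For a nonnegative process $X$, set $X_\infty=\limsup_n X_n$.

**Filtrations and stopping times.** A *filtration sequence* is a family $\mathcal F=(\mathcal F_{m,n})$ whose rows $\mathcal F_{m,\bullet}$ are filtrations. It is a *filtration array* if it also increases in $m$, and we then write $\mathcal F_{\infty,n}=\sigma(\bigcup_m\mathcal F_{m,n})$.

A *horizon sequence* is a sequence $r=(r_m)$ in $\mathbb N\cup\{\infty\}$. The set $\mathcal T(r)$ consists of the sequences $(\tau_m)$ in which $\tau_m$ is an $\mathcal F_{m,\bullet}$-stopping time with $P[\tau_m\le r_m]=1$ for all $P\in\mathcal P$. Its subset $\mathcal T_{\mathrm{fin}}(r)$ consists of those in which every $\tau_m$ is finite everywhere.

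For a single filtration $\mathcal G$, let $\mathcal B_n$ be the set of stopping times $\sigma$ such that $n\le\sigma\le N$ everywhere for some $N\in\mathbb N$. The *value* of a nonnegative $\mathcal G$-adapted process $X$ is

$$v_P(X)=\sup_{\sigma\in\mathcal B_0}\mathbb E_P[X_\sigma].$$

**Densities.** We use the Radon–Nikodym theorem in this form: a finite measure on a sub-$\sigma$-algebra $\mathcal H$ that vanishes on the $P$-null sets of $\mathcal H$ equals $A\mapsto\mathbb E_P[Z;A]$ for some nonnegative, integrable, $\mathcal H$-measurable $Z$ (Halmos, 1950, Section 31).

## 3 Asymptotic e-processes

From now on, $E=(E_{m,n})$ is a nonnegative process adapted to a filtration sequence $\mathcal F$, and $r$ is a horizon sequence.

**Definition 3.1** (Massiani et al., 2026). The process $E$ is a *uniformly strongly $r$-asymptotic e-process* ($r$-SAEP) if every $(\tau_m)\in\mathcal T(r)$ satisfies

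$$\limsup_{m\to\infty}\sup_{P\in\mathcal P}\mathbb E_P[E_{m,\tau_m}]\le1.\tag{1}$$

It is a *uniformly $r$-asymptotic e-process* ($r$-AEP) if $E\wedge t$ is an $r$-SAEP for every $t\in[0,\infty)$.

To treat finite and infinite horizons together, we freeze each row at its horizon and record its largest value over the null:

$$X^m_n=E_{m,n\wedge r_m},\qquad v_m=\sup_{P\in\mathcal P}v_P(X^m).\tag{2}$$

The value of $X^m$ is taken with respect to $\mathcal F_{m,\bullet}$.

### 3.1 Characterization by stopping times and supermartingales

The equivalence of (i), (ii) and (iii) below is the theorem of Massiani et al. (2026, Section 3.1). Condition (iv) is an intermediate step of our proof.

**Theorem 3.2.** *The following are equivalent.*

**(i)** *$E$ is an $r$-SAEP.*

**(ii)** *Inequality (1) holds for every $(\tau_m)\in\mathcal T_{\mathrm{fin}}(r)$.*

**(iii)** *There are nonnegative variables $L^P_{m,n}$, for $m,n\in\mathbb N$ and $P\in\mathcal P$, and an integer $m_0$, such that:*

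- *(a) $L^P_{m,n}\ge E_{m,n}$, $P$-a.s., for all $m$, $n$ and $P$;*
- *(b) $L^P_{m,n}$ is $P$-integrable for all $m\ge m_0$, $n\le r_m$ and $P$;*
- *(c) $\mathbb E_P[L^P_{m,n+1}\mid\mathcal F_{m,n}]\le L^P_{m,n}$, $P$-a.s., for all $m\ge m_0$, $n<r_m$ and $P$;*
- *(d) $\limsup_m\sup_{P\in\mathcal P}\mathbb E_P[L^P_{m,0}]\le1$.*

**(iv)** *$\limsup_m v_m\le1$.*

The family we construct in (iii) is adapted, and our proof of the converse does not use adaptedness. The theorem therefore holds whether or not adaptedness is required in (iii).

The proof rests on two lemmas. In both, $P$ is a probability measure and $X$ is a nonnegative process adapted to a filtration $\mathcal G$.

**Lemma 3.3** (Domination). *If $v_P(X)<\infty$, there is a nonnegative $P$-supermartingale $L$ with $L_n\ge X_n$ a.s. for all $n$ and $\mathbb E_P[L_0]=v_P(X)$.*

**Lemma 3.4** (Infinite stopping times). *Every stopping time $\tau$, finite or not, satisfies $\mathbb E_P[X_\tau]\le v_P(X)$.*

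Applying Theorem 3.2 to each $E\wedge t$ gives the corresponding statement for the weaker notion.

**Corollary 3.5.** *The process $E$ is an $r$-AEP if and only if $\limsup_m\sup_{P\in\mathcal P}\mathbb E_P[E_{m,\tau_m}\wedge t]\le1$ for all $t\in[0,\infty)$ and $(\tau_m)\in\mathcal T_{\mathrm{fin}}(r)$.*

### 3.2 Limiting behavior

Working with bounded stopping times also shortens the proof of the limit theorem of Massiani et al. (2026, Section 3.2). Such a time is described by finitely many events. These can be approximated directly, which replaces their use of Lévy's upward theorem.

**Theorem 3.6.** *Let $\mathcal F$ be a filtration array, and let $Y$ be a nonnegative process adapted to $\mathcal F_{\infty,\bullet}$. Suppose that $E$ and $Y$ are integrable under every $P\in\mathcal P$ and that, for each $n\in\mathbb N$,*

$$d_m(n):=\sum_{k=0}^n\sup_{P\in\mathcal P}\mathbb E_P|E_{m,k}-Y_k|\longrightarrow0\quad\text{as }m\to\infty.$$

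*The following are equivalent.*

**(i)** *$E$ is an $r$-AEP for some $r$ with $r_m\to\infty$.*

**(ii)** *$E$ is an $r$-SAEP for some $r$ with $r_m\to\infty$.*

**(iii)** *$Y$ is an e-process for $\mathcal P$ and $\mathcal F_{\infty,\bullet}$.*

*In that case, $E$ is an $r$-SAEP whenever $d_m(r_m)\to0$, where $d_m(\infty)$ denotes the full series. Some such $r$ tends to infinity.*

## 4 Asymptotic Ville's inequality

Condition (iv) of Theorem 3.2 combines with the classical first-crossing argument (Ville, 1939) to bound excursion probabilities.

**Theorem 4.1.** *If $E$ is an $r$-AEP, then for every $\alpha\in(0,1)$,*

$$\limsup_{m\to\infty}\sup_{P\in\mathcal P}P\Big[\sup_{n\le r_m}E_{m,n}\ge\frac1\alpha\Big]\le\alpha.$$

This contains both assertions of Massiani et al. (2026, Theorem 5.1). Their first concerns $r$-SAEPs, which are $r$-AEPs. Their second replaces $E_{m,n}$ by a truncation $E_{m,n}\wedge t_m$, which can only shrink the event.

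## 5 Conclusion

The characterization of asymptotic e-processes follows from two operations on stopping rules. Pasting rules on disjoint events produces a measure whose density is the dominating supermartingale. Waiting to cross an observable threshold controls the value at infinity. Neither step loses a constant, so uniformity over the null and the limit in $m$ need no further estimates.

## S1 Proofs

### S1.1 Proofs for Section 3.1

**Lemma 3.3** (restated). *If $v_P(X)<\infty$, there is a nonnegative $P$-supermartingale $L$ with $L_n\ge X_n$ a.s. for all $n$ and $\mathbb E_P[L_0]=v_P(X)$.*

*Proof.* For $A\in\mathcal G_n$, put $\mu_n(A)=\sup_{\sigma\in\mathcal B_n}\mathbb E_P[X_\sigma;A]$.

Let $A$ be the disjoint union of $A_1,A_2,\ldots\in\mathcal G_n$. Splitting each integral gives $\mu_n(A)\le\sum_j\mu_n(A_j)$. Conversely, take $\sigma_1,\dots,\sigma_k\in\mathcal B_n$. The time equal to $\sigma_j$ on $A_j$ for $j\le k$, and to $n$ elsewhere, belongs to $\mathcal B_n$ because each $A_j\in\mathcal G_n$. Hence

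$$\sum_{j\le k}\mathbb E_P[X_{\sigma_j};A_j]\le\mu_n(A).$$

Taking the supremum over each $\sigma_j$ and letting $k\to\infty$ gives the reverse inequality.

Thus $\mu_n$ is a measure on $\mathcal G_n$. It has mass at most $v_P(X)$ and vanishes on null sets, so it has a nonnegative, integrable, $\mathcal G_n$-measurable density $L_n$. Since $n\in\mathcal B_n$ and $\mathcal B_{n+1}\subset\mathcal B_n$, every $A\in\mathcal G_n$ satisfies

$$\mathbb E_P[X_n;A]\le\mu_n(A)=\mathbb E_P[L_n;A],\qquad \mathbb E_P[L_{n+1};A]=\mu_{n+1}(A)\le\mu_n(A)=\mathbb E_P[L_n;A].$$

These say that $X_n\le L_n$ and $\mathbb E_P[L_{n+1}\mid\mathcal G_n]\le L_n$ a.s. Finally, $\mathbb E_P[L_0]=\mu_0(\Omega)=v_P(X)$. ∎

**Lemma 3.4** (restated). *Every stopping time $\tau$, finite or not, satisfies $\mathbb E_P[X_\tau]\le v_P(X)$.*

*Proof.* The stopped process $(X_{n\wedge\tau})_n$ has limit superior $X_\tau$ and value at most $v_P(X)$. It therefore suffices to treat $\tau\equiv\infty$. For finite nonnegative variables $W$, consider the inequality

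$$\mathbb E_P[W;\,W<X_\infty]\le v_P(X).\tag{3}$$

It holds if $W$ is $\mathcal G_N$-measurable for some $N\in\mathbb N$. Indeed, the stopping time $\sigma=\inf\{k\ge N\mid X_k>W\}$ is finite on $\{W<X_\infty\}$, and we can let $k\to\infty$ in

$$\mathbb E_P[W;\,\sigma\le k]\le\mathbb E_P[X_{\sigma\wedge k}]\le v_P(X).$$

By Fatou's lemma, (3) passes to finite pointwise limits: if $W_j\to W$, then $W_j<X_\infty$ eventually at each point where $W<X_\infty$. So for $\lambda\in(0,1)$ and $t\in(0,\infty)$, it holds for

$$W=\lambda(t\wedge X_\infty)=\lim_{n\to\infty}\lim_{N\to\infty}\lambda\Big(t\wedge\max_{n\le k\le N}X_k\Big).$$

Here $W<X_\infty$ wherever $W>0$, so (3) reads $\lambda\,\mathbb E_P[t\wedge X_\infty]\le v_P(X)$. Let $\lambda\uparrow1$ and $t\uparrow\infty$. ∎

*Proof of Theorem 3.2.* We use the notation (2). The implication (i) ⇒ (ii) holds because $\mathcal T_{\mathrm{fin}}(r)\subset\mathcal T(r)$.

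(ii) ⇒ (iv). Suppose that $v_m>1+\varepsilon$ for some $\varepsilon>0$ and infinitely many $m$. For these $m$, choose a bounded stopping time $\sigma_m$ with $\sup_P\mathbb E_P[X^m_{\sigma_m}]>1+\varepsilon$. For the other $m$, set $\sigma_m=0$. Then $(\sigma_m\wedge r_m)_m$ lies in $\mathcal T_{\mathrm{fin}}(r)$ and violates (1).

(iv) ⇒ (iii). Choose $m_0$ such that $v_m<\infty$ for all $m\ge m_0$. For $m\ge m_0$ and $n\le r_m$, define $L^P_{m,n}$ by applying Lemma 3.3 to $X^m$ under $P$. For all other indices, put $L^P_{m,n}=E_{m,n}$. The lemma gives (a), (b) and (c). It also gives $\mathbb E_P[L^P_{m,0}]\le v_m$ for $m\ge m_0$, and hence (d).

(iii) ⇒ (i). Fix $m\ge m_0$ and $P\in\mathcal P$, and write $L_n=L^P_{m,n}$. For a bounded stopping time $\sigma$, the time $\rho=\sigma\wedge r_m$ is bounded by an integer $N\le r_m$. Since $\{\rho>n\}\in\mathcal F_{m,n}$, properties (a), (b) and (c) give

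$$\mathbb E_P[X^m_\sigma]\le\mathbb E_P[L_\rho]=\mathbb E_P[L_0]+\sum_{n<N}\mathbb E_P[L_{n+1}-L_n;\,\rho>n]\le\mathbb E_P[L_0].$$

By Lemma 3.4, every $(\tau_m)\in\mathcal T(r)$ therefore satisfies

$$\mathbb E_P[E_{m,\tau_m}]=\mathbb E_P[X^m_{\tau_m}]\le v_P(X^m)\le\mathbb E_P[L^P_{m,0}].$$

Property (d) now yields (1). ∎

### S1.2 Proof for Section 3.2

We use a standard approximation fact. If an algebra generates a $\sigma$-algebra, then each event of that $\sigma$-algebra differs from some member of the algebra by a set of arbitrarily small probability (Halmos, 1950, Section 13).

*Proof of Theorem 3.6.* The implication (ii) ⇒ (i) is immediate.

(i) ⇒ (iii). Fix $P\in\mathcal P$, numbers $t,\varepsilon>0$, and an $\mathcal F_{\infty,\bullet}$-stopping time $\sigma$ bounded by $N\in\mathbb N$. The algebra $\bigcup_j\mathcal F_{j,n}$ generates $\mathcal F_{\infty,n}$. Hence there are an index $j$ and events $A_n\in\mathcal F_{j,n}$, for $n<N$, with

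$$\sum_{n<N}P[A_n\,\triangle\,\{\sigma=n\}]\le\varepsilon.$$

Let $\rho$ be the first $n<N$ for which $A_n$ occurs, or $N$ if there is none. Then $P[\rho\ne\sigma]\le\varepsilon$, so

$$\mathbb E_P[Y_\sigma\wedge t]\le t\varepsilon+d_m(N)+\mathbb E_P[E_{m,\rho}\wedge t].$$

For all large $m$, $\rho$ is an $\mathcal F_{m,\bullet}$-stopping time bounded by $r_m$. By (i), the last term has limit superior at most one. Letting $m\to\infty$, then $\varepsilon\downarrow0$, then $t\uparrow\infty$ gives $\mathbb E_P[Y_\sigma]\le1$. Thus $v_P(Y)\le1$, and Lemma 3.4 shows that $Y$ is an e-process.

(iii) ⇒ (ii) and the final assertions. Let $r$ be any horizon sequence, and let $\sigma$ be a bounded $\mathcal F_{m,\bullet}$-stopping time. Then $\sigma\wedge r_m$ is also an $\mathcal F_{\infty,\bullet}$-stopping time, so

$$\mathbb E_P[X^m_\sigma]\le\mathbb E_P[Y_{\sigma\wedge r_m}]+d_m(r_m)\le1+d_m(r_m).$$

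By Theorem 3.2, $E$ is an $r$-SAEP whenever $d_m(r_m)\to0$.

To obtain such a sequence, let $r_m$ be the largest $n\le m$ with $d_m(n)\le1/(n+1)$, or $0$ if there is none. Each fixed $n$ qualifies for all large $m$. Hence $r_m\to\infty$, and eventually $d_m(r_m)\le1/(r_m+1)$, which tends to zero. ∎

### S1.3 Proof for Section 4

*Proof of Theorem 4.1.* Replacing $E$ by $E\wedge\alpha^{-1}$ leaves the event unchanged, so we may assume that $E$ is an $r$-SAEP. Fix $m$, $P$ and $c\in(0,1/\alpha)$. The stopping time $\sigma=\inf\{n\mid X^m_n>c\}$ is finite on the event in question, and

$$c\,P[\sigma\le k]\le\mathbb E_P[X^m_{\sigma\wedge k}]\le v_m.$$

Letting $k\to\infty$ and then $c\uparrow1/\alpha$ gives

$$P\Big[\sup_{n\le r_m}E_{m,n}\ge\frac1\alpha\Big]\le\alpha\,v_m.$$

The bound does not depend on $P$, and $\limsup_m v_m\le1$ by Theorem 3.2. ∎
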